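\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Conf}{\mathrm{Conf}}

\begin{document}

\title[A short proof of Palm equivalence]{A short proof of the equivalence of Palm measures for determinantal point processes with Bergman kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bufetov, Fan and Qiu proved that the determinantal point process of a weighted Bergman space on a domain $U\subset\C^d$ is equivalent to all its reduced Palm measures whenever $U$ carries a non-constant bounded holomorphic function. We give a short proof that needs neither conditional kernels nor couplings. In a relatively compact window, the density of a one-point Palm measure is the value of an extremal problem. Multiplying the competitors by bounded holomorphic functions shows that these densities are bounded in $L^2$ and that the vanishing of their limit is a tail event. As a by-product, the Radon--Nikodym derivative of a one-point Palm measure is square-integrable.
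\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of the main results}

Condition a point process to have particles at prescribed sites, and then erase these particles. Do the null events stay the same? For determinantal processes with Bergman kernels, Bufetov, Fan and Qiu \cite{BFQ} showed that one non-constant bounded holomorphic function suffices for a positive answer. The purpose of this note is to prove their theorem by a second moment estimate.

Let $U\subset\C^d$ be non-empty, open and connected. Let $\omega:U\to(0,\infty)$ be a Borel function, essentially bounded away from zero on compact sets, and put $d\mu=\omega\,dV$, where $V$ is the Lebesgue measure. The holomorphic functions in $L^2(U,\mu)$ form a closed subspace $A^2(U,\omega)$. As in \cite{BFQ}, we consider its reproducing kernel $K_\omega$ and the induced determinantal point process $\PP_{K_\omega}$; definitions are recalled in \S\ref{sec-prelim}. We write $H^\infty(U)$ for the algebra of bounded holomorphic functions on $U$.

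\begin{theorem}[Bufetov, Fan and Qiu]\label{thm-main}
Suppose that $H^\infty(U)$ contains a non-constant function. Then, for every $\ell\ge1$ and every tuple $\mathfrak p=(p_1,\dots,p_\ell)$ of distinct points of $U$, the measure $\PP_{K_\omega}$ and its reduced Palm measure $\PP_{K_\omega}^{\mathfrak p}$ are mutually absolutely continuous.
\end{theorem}

We shall prove a more precise statement for one point. Let $H\subset A^2(U,\omega)$ be a closed subspace with reproducing kernel $K$. By a \emph{window} we mean a non-empty open set that is relatively compact in $U$. For a window $B$, a point $z\in U$ and a finite set $F\subset U$, define
\begin{equation}\label{def-gamma}
\gamma_B(z,F):=\sup\Big\{|h(z)|^2\ :\ h\in H,\ \ h|_F=0,\ \ \int_{U\setminus B}|h|^2\,d\mu\le1\Big\}.
\end{equation}
Note that the integral is taken \emph{outside} the window. Fix windows $B_1\subset B_2\subset\cdots$ whose union is $U$.

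\begin{theorem}\label{thm-one}
Suppose that $fH\subset H$ for some non-constant $f\in H^\infty(U)$, and let $p\in U$ satisfy $K(p,p)>0$. Then the functions
\[
R_n(\X):=\frac{\gamma_{B_n}(p,\X\cap B_n)}{K(p,p)}
\]
of the configuration $\X$ converge $\PP_K$-almost surely and in $L^2(\PP_K)$. Their limit $R$ is $\PP_K$-almost surely positive, and $\PP_K^p=R\cdot\PP_K$.
\end{theorem}

\begin{proof}[Derivation of Theorem \ref{thm-main}]
The measure $\PP_{K_\omega}^{\mathfrak p}$ is the determinantal process of the subspace of $A^2(U,\omega)$ defined by $h(p_1)=\dots=h(p_\ell)=0$, see \S\ref{sec-palm}. Impose these conditions one at a time. Every intermediate subspace is closed and invariant under multiplication by $H^\infty(U)$. If all its functions vanish at the next point, the next step changes nothing. Otherwise Theorem \ref{thm-one} shows that the step replaces the measure by an equivalent one.
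\end{proof}

The same derivation applies to any closed $H^\infty(U)$-submodule of $A^2(U,\omega)$. We also recover the second theorem of \cite{BFQ}. For $d=1$ and an integer $q\ge1$, let $A^2_q(U,\omega)$ be the reproducing kernel Hilbert space of those functions in $L^2(U,\mu)$ that have the form $\sum_{j<q}\bar z^{\,j}h_j(z)$ with $h_j$ holomorphic.

\begin{theorem}\label{thm-poly}
Theorem \ref{thm-one} also holds for closed subspaces $H\subset A_q^2(U,\omega)$. Consequently, if $H^\infty(U)$ contains a non-constant function, the determinantal process of any non-zero closed $H^\infty(U)$-submodule of $A^2_q(U,\omega)$ is equivalent to all its reduced Palm measures.
\end{theorem}

\subsection{Examples}

On a bounded domain, such as an annulus, a ball or a polydisk, Theorem \ref{thm-one} applies to $H=A^2(U,\omega)$ with $f$ a coordinate function. The proof gives the explicit bound \eqref{second-moment} for the norm of $R$. For instance, on the unit disk with the weight $(1-|z|^2)^\alpha$, $\alpha>-1$, the kernel is a constant multiple of $(1-z\bar w)^{-2-\alpha}$. For $p=0$ and $f(z)=z$ the bound gives
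\[
\int R^2\,d\PP_{K_\omega}\le\lim_{r\to0}\frac{(1-r^2)^{-2-\alpha}-1}{r^2}=2+\alpha .
\]

\subsection{Historical remarks}

Holroyd and Soo \cite{HS} treated the unweighted disk, where by a theorem of Peres and Vir\'ag \cite{PV} the process is the zero set of a Gaussian power series. Bufetov and Qiu \cite{BQ} treated a class of weights on the disk and expressed the Radon--Nikodym derivative through regularized Blaschke products; see also \cite{Buf}.

The only earlier proof of Theorem \ref{thm-main} known to us is the original one \cite{BFQ}. It starts from the description, due to Bufetov, Qiu and Shamov \cite{BQS}, of the process conditioned on its entire configuration outside a window. The conditional kernels are shown to be strictly contractive, real analytic and of infinite rank, which yields deletion and insertion tolerance. The theorem is then deduced from the criteria of \cite{HS} and an analysis of the monotone coupling provided by Lyons \cite{Lyons} and Strassen's theorem. None of these steps is used below. We do take from \cite{BFQ} its central idea, that of exploiting multiplication by bounded holomorphic functions.

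The function $\gamma_B$ is the Papangelou intensity of the process restricted to $B$. Georgii and Yoo \cite[Theorems 3.1 and 3.6]{GY} wrote this intensity as a ratio of determinants, proved that it decreases with the configuration, and passed to the limit over windows to obtain $\PP_K^p\ll\PP_K$. We follow their scheme. They assume $\|K\|<1$, however, which excludes projections. Variational descriptions of Papangelou intensities on discrete spaces appear in Yoo \cite{Yoo}. Our Lemma \ref{lem-far} is a consequence of the coupling theorem of M{\o}ller and O'Reilly \cite{MO}, but we prove it directly. What this note adds is the lower bound in Lemma \ref{lem-module} and its two applications.

\subsection{Outline of the proof of Theorem \ref{thm-one}}

A computation with Gram determinants shows that $R_n$ is the density of $\PP_K^p$ with respect to $\PP_K$ in the window $B_n$. Thus $(R_n)$ is a martingale. Multiplying the competitors in \eqref{def-gamma} by polynomials in $f$, we see that adding a point $x$ to $F$ changes $\gamma_B(z,F)$ by a bounded factor, uniformly in $B$ and $F$, provided that $f(x)\neq f(z)$.

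In \S\ref{sec-first} we take $x=p$ and let $z$ run over a small circle around $p$. The mean value inequality then bounds the martingale in $L^2$, so that $\PP_K^p=R\cdot\PP_K$.

In \S\ref{sec-second} we take $z=p$ and let $x$ run over the particles in a window. It follows that the event $\{R=0\}$ is determined by the configuration outside any window. Outside a large window the two processes are close in total variation. Hence this event, being null for $\PP_K^p$, is null for $\PP_K$.

\section{Preliminaries}\label{sec-prelim}

\subsection{Determinantal point processes}\label{sec-dpp}

Let $\Conf(U)$ be the space of locally finite subsets $\X\subset U$, with the $\sigma$-algebra generated by the numbers of particles in relatively compact Borel sets. We use two classical facts, for which see \cite{Macchi,Sosh,ST} or \cite[\S2.1]{GY}.

\emph{Existence.} For every locally trace class operator $Q$ on $L^2(U,\mu)$ with $0\le Q\le1$, there is a unique probability measure $\PP_Q$ on $\Conf(U)$ whose correlation functions with respect to $\mu$ are
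\[
Q[F]:=\det\big(Q(x,y)\big)_{x,y\in F},\qquad F\subset U\text{ finite},\quad Q[\emptyset]=1.
\]
As usual, the kernel is chosen so that integrals over the diagonal give the local traces. For bounded, compactly supported Borel functions $\varphi$ one has the absolutely convergent expansion
\begin{equation}\label{gen}
\int\prod_{x\in\X}(1+\varphi(x))\,d\PP_Q(\X)=\sum_{m\ge0}\frac1{m!}\int_{U^m}Q[\{x_1,\dots,x_m\}]\prod_{i=1}^m\varphi(x_i)\,d\mu(x_i).
\end{equation}
A finite measure on $\Conf(U)$ is determined by the integrals of these products. For a Borel set $W$, the law of $\X\cap W$ under $\PP_Q$ is $\PP_{\chi_WQ\chi_W}$.

\emph{Macchi's formula.} Suppose that on a window $B$ we have $Q(x,y)=\sum_j\lambda_j\phi_j(x)\overline{\phi_j(y)}$, with $\phi_j$ orthonormal in $L^2(B,\mu)$ and $0\le\lambda_j<1$. Then the law of $\X\cap B$ has the density
\begin{equation}\label{macchi}
F\longmapsto L[F]\prod_j(1-\lambda_j),\qquad\text{where}\quad L(x,y)=\sum_j\frac{\lambda_j}{1-\lambda_j}\phi_j(x)\overline{\phi_j(y)},
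\end{equation}
with respect to the measure $\sum_{m\ge0}\mu^{\otimes m}/m!$ on finite subsets of $B$.

\subsection{Palm measures}\label{sec-palm}

The existence of $\PP_{K_\omega}$ means that $K_\omega$ is locally of trace class. The same is then true of the kernel $K\le K_\omega$ of any closed subspace $H\subset A^2(U,\omega)$. Let $K^{\mathfrak p}$ be the reproducing kernel of
\[
H^{\mathfrak p}:=\{h\in H: h(p_1)=\dots=h(p_\ell)=0\}.
\]
By Shirai and Takahashi \cite[Theorem 6.5, Corollary 6.6]{ST}, the reduced Palm measures of $\PP_K$ are given by $\PP_K^{\mathfrak p}=\PP_{K^{\mathfrak p}}$. As in \cite{BFQ}, we work with this version, which makes sense for each individual $\mathfrak p$. For a single point $p$ with $K(p,p)>0$, the space $H^p$ is the orthogonal complement in $H$ of the unit vector $k:=K(\cdot,p)/\sqrt{K(p,p)}$, so that
\begin{equation}\label{palm-kernel}
K^p(z,w)=K(z,w)-k(z)\overline{k(w)}=K(z,w)-\frac{K(z,p)K(p,w)}{K(p,p)}.
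\end{equation}

\section{Proof of the relation $\PP_K^p\ll\PP_K$}\label{sec-first}

\subsection{Local densities and the module structure}

The first lemma holds for every closed subspace $H\subset A^2(U,\omega)$ and every window $B$. Its proof is a computation, which we postpone to \S\ref{sec-density}.

\begin{lemma}\label{lem-density}
The function $\gamma_B$ is finite and Borel. If $K(p,p)>0$, then, on the $\sigma$-algebra generated by $\X\cap B$, the measure $\PP_K^p$ has the density $\gamma_B(p,\X\cap B)/K(p,p)$ with respect to $\PP_K$. In particular,
\begin{equation}\label{first-moment}
\int\gamma_B(z,\X\cap B)\,d\PP_K(\X)=K(z,z)\qquad\text{for every }z\in U.
\end{equation}
\end{lemma}

The module structure enters only through the next lemma.

\begin{lemma}\label{lem-module}
Let $F,G\subset U$ be finite, and let $g\in H^\infty(U)$ satisfy $gH\subset H$, $|g|\le1$ and $g|_G=0$. Then, for every $z\in U$,
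\[
|g(z)|^2\,\gamma_B(z,F)\le\gamma_B(z,F\cup G)\le\gamma_B(z,F).
\]
\end{lemma}

\begin{proof}
If $h$ is a competitor in \eqref{def-gamma} for $F$, then $gh$ is a competitor for $F\cup G$. Every competitor for $F\cup G$ is a competitor for $F$.
\end{proof}

\subsection{The second moment}

Let $H$, $f$ and $p$ be as in Theorem \ref{thm-one}. After subtracting a constant from $f$ and rescaling, we assume from now on that
\[
f(p)=0,\qquad |f|\le1 .
\]
Since $f$ does not vanish identically near $p$, there is a complex line through $p$ on which $p$ is an isolated zero of $f$. Let $\sigma$ be the uniform probability measure on a sufficiently small circle in this line, centred at $p$. Then $f$ has no zeros on the support of $\sigma$, and the mean value property gives
\begin{equation}\label{mean}
|h(p)|^2\le\int|h|^2\,d\sigma,\qquad h\in H.
\end{equation}
By \eqref{mean} and Lemma \ref{lem-module} with $g=f$ and $G=\{p\}$, for every window $B$ and finite set $F$,
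\begin{equation}\label{key}
\gamma_B(p,F)\le\int\gamma_B(z,F)\,d\sigma(z)\le\int\frac{\gamma_B(z,F\cup\{p\})}{|f(z)|^2}\,d\sigma(z).
\end{equation}
Now $\gamma_B(z,F\cup\{p\})$ is exactly the quantity \eqref{def-gamma} formed for the space $H^p$ and the set $F$. Hence \eqref{first-moment}, applied to $H^p$, reads
\[
\int\gamma_B\big(z,(\X\cap B)\cup\{p\}\big)\,d\PP_K^p(\X)=K^p(z,z).
\]
Put $B=B_n$ and $F=\X\cap B_n$ in \eqref{key} and integrate with respect to $\PP_K^p$. By Lemma \ref{lem-density} and Tonelli's theorem,
\begin{equation}\label{second-moment}
\int R_n^2\,d\PP_K=\int R_n\,d\PP_K^p\le\frac1{K(p,p)}\int\frac{K^p(z,z)}{|f(z)|^2}\,d\sigma(z).
\end{equation}
The right-hand side does not depend on $n$. It is finite because $K^p(z,z)$ is locally bounded.

Let $\mathcal F_n$ be the $\sigma$-algebra generated by $\X\cap B_n$. Since $R_n$ is the density of $\PP_K^p$ on $\mathcal F_n$, the sequence $(R_n)$ is a $\PP_K$-martingale. By \eqref{second-moment}, it converges almost surely and in $L^2(\PP_K)$ to a function $R$. The measures $\PP_K^p$ and $R\cdot\PP_K$ agree on the generating algebra $\bigcup_n\mathcal F_n$, and therefore
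\begin{equation}\label{ac}
\PP_K^p=R\cdot\PP_K .
\end{equation}

\subsection{Proof of Lemma \ref{lem-density}}\label{sec-density}

Define a positive operator $T$ on $H$ by
\[
\langle Th,h'\rangle=\int_Bh\,\overline{h'}\,d\mu .
\]
Its trace $\int_BK(z,z)\,d\mu(z)$ is finite. Let $(e_j)$ be an orthonormal basis of $H$ with $Te_j=\lambda_je_j$; this is Bergman's doubly orthogonal system \cite{Bergman}. Both $B$ and $U\setminus B$ have interior points, so $0<\lambda_j<1$ by the identity theorem. As $T$ is compact, $\|T\|<1$. Thus the \emph{exterior norm} $(\int_{U\setminus B}|h|^2d\mu)^{1/2}$ is an equivalent Hilbert norm on $H$. It has the orthonormal basis $e_j/\sqrt{1-\lambda_j}$ and the reproducing kernel
\[
L(z,w)=\sum_j\frac{e_j(z)\overline{e_j(w)}}{1-\lambda_j},\qquad z,w\in U.
\]
By \eqref{macchi} with $\phi_j=e_j|_B/\sqrt{\lambda_j}$, the law of $\X\cap B$ under $\PP_K$ has the density $\det(1-T)\,L[F]$. For the same reason, its law under $\PP_K^p$ has the density $\det(1-T^p)\,L^p[F]$, where $T^p$ is the compression of $T$ to $H^p$ and $L^p$ is the reproducing kernel of $H^p$ in the exterior norm. We compare the two factors separately.

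By its definition, $\gamma_B(z,F)$ is the squared distance, in the exterior norm, from $L(\cdot,z)$ to the span of the vectors $L(\cdot,x)$, $x\in F$. In particular it is finite, and it is Borel, being an infimum over a countable dense set of coefficients. The Gram determinant of these vectors is $L[F]$, and $L^p$ is obtained from $L$ as in \eqref{palm-kernel}. For $p\notin F$, the Schur complement formula and the ``base times height'' formula for Gram determinants give, in this order,
\begin{equation}\label{gram}
L(p,p)\,L^p[F]=L[F\cup\{p\}]=\gamma_B(p,F)\,L[F].
\end{equation}

Next, let $P$ be the orthogonal projection onto $\C k$. Since $P$ has rank one,
\begin{equation}\label{cramer}
\begin{split}
\det(1-T^p)&=\det\big(1-T(1-P)\big)=\det(1-T)\,\det\big(1+(1-T)^{-1}TP\big)\\
&=\det(1-T)\,\big\langle(1-T)^{-1}k,k\big\rangle=\det(1-T)\,\frac{L(p,p)}{K(p,p)},
\end{split}
\end{equation}
where the last step uses $|\langle e_j,k\rangle|^2=|e_j(p)|^2/K(p,p)$. Together, \eqref{gram} and \eqref{cramer} give
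\[
\det(1-T^p)\,L^p[F]=\frac{\gamma_B(p,F)}{K(p,p)}\cdot\det(1-T)\,L[F],
\]
which is the assertion about the density. Since a density has integral $1$, we obtain \eqref{first-moment} whenever $K(z,z)>0$. If $K(z,z)=0$, every $h\in H$ vanishes at $z$, and both sides of \eqref{first-moment} are zero. \qed

\section{Proof of the relation $\PP_K\ll\PP_K^p$}\label{sec-second}

\subsection{Positivity of the density}

It remains to show that $R>0$ almost surely. We need the following general estimate, proved in \S\ref{sec-far}.

\begin{lemma}\label{lem-far}
If $W\subset U$ is a Borel set and $\mathcal E$ is an event determined by $\X\cap W$, then
\[
|\PP_K(\mathcal E)-\PP_K^p(\mathcal E)|\le\int_W|k|^2\,d\mu .
\]
\end{lemma}

The functions $R_n$ are defined at every configuration, so we may set
\[
\mathcal N:=\Big\{\X:\lim_{n\to\infty}R_n(\X)=0\Big\},\qquad
\mathcal N_m:=\{\X:\X\setminus B_m\in\mathcal N\}.
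\]
By \eqref{ac} we have $\PP_K^p(\mathcal N)=0$, and we must show that $\PP_K(\mathcal N)=0$.

For $n\ge m$, apply Lemma \ref{lem-module} in the window $B_n$ with
\[
z=p,\qquad F=\X\cap(B_n\setminus B_m),\qquad G=\X\cap B_m,\qquad g=\prod_{x\in G}\frac{f-f(x)}2 .
\]
We obtain
\[
R_n(\X\setminus B_m)\prod_{x\in\X\cap B_m}\frac{|f(x)|^2}4\ \le\ R_n(\X)\ \le\ R_n(\X\setminus B_m).
\]
The product has finitely many factors and does not depend on $n$. The zero set of $f$ has Lebesgue measure zero, so under either $\PP_K$ or $\PP_K^p$ it almost surely contains no particle, and the product is positive. Thus $\mathcal N$ and $\mathcal N_m$ differ by a set that is null for both measures. Since $\mathcal N_m$ is determined by $\X\setminus B_m$, Lemma \ref{lem-far} gives
\[
\PP_K(\mathcal N)=\PP_K(\mathcal N_m)-\PP_K^p(\mathcal N_m)\le\int_{U\setminus B_m}|k|^2\,d\mu\xrightarrow[m\to\infty]{}0 .
\]
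This proves Theorem \ref{thm-one}, and with it Theorem \ref{thm-main}. \qed

\subsection{Proof of Lemma \ref{lem-far}}\label{sec-far}

Put $t=\int_W|k|^2d\mu$. If $t=0$, the two laws of $\X\cap W$ coincide by \eqref{palm-kernel}. Otherwise let $v=\chi_Wk/\sqrt t$, let $P$ now be the orthogonal projection of $L^2(U,\mu)$ onto $\C v$, and set
\[
Q=\chi_WK^p\chi_W,\qquad C=(1-P)Q(1-P).
\]
The laws of $\X\cap W$ under $\PP_K^p$ and $\PP_K$ are $\PP_Q$ and $\PP_{Q+tP}$. We have $0\le C\le1-P$ and
\begin{equation}\label{C-kernel}
C(x,y)=Q(x,y)-v(x)\overline{a(y)}-a(x)\overline{v(y)},\qquad a:=Qv-\tfrac12\langle Qv,v\rangle v .
\end{equation}
Hence $C$ and $C+P$ are locally trace class positive contractions, and the probability measures $\PP_C$ and $\PP_{C+P}$ exist.

For a square matrix $M$, a column vector $u$ and a scalar $s$,
\[
\det(M+s\,uu^*)-\det M=-s\det\begin{pmatrix}M&u\\u^*&0\end{pmatrix}.
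\]
Row and column operations show that the bordered determinant does not change when $M$ is replaced by $M-ub^*-bu^*$, for any column vector $b$. In view of \eqref{C-kernel}, for every finite set $F$ we therefore have
\[
(Q+tP)[F]-Q[F]=t\,\big((C+P)[F]-C[F]\big).
\]
By \eqref{gen}, the finite measures $\PP_{Q+tP}+t\,\PP_C$ and $\PP_Q+t\,\PP_{C+P}$ coincide. In other words,
\[
\PP_{Q+tP}-\PP_Q=t\,(\PP_{C+P}-\PP_C),
\]
and on any event the right-hand side has absolute value at most $t$. \qed

\subsection{Proof of Theorem \ref{thm-poly}}

Beyond the existence of a locally bounded reproducing kernel, we used the holomorphy of the elements of $H$ twice: for the identity theorem in \S\ref{sec-density}, and for \eqref{mean}. Functions in $A_q^2(U,\omega)$ are real analytic, so the identity theorem still applies. It therefore suffices to obtain \eqref{mean} for some finite measure $\sigma$ with compact support in $\{f\ne0\}$.

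Write $h(z)=\sum_{j<q}(\bar z-\bar p)^jh_j(z)$ with $h_j$ holomorphic. The mean of $h$ over a small circle $|z-p|=r$ equals $\sum_{j<q}r^{2j}h_j^{(j)}(p)/j!$. This is a polynomial in $r^2$ of degree less than $q$, with constant term $h(p)$. Let $\sigma_1,\dots,\sigma_q$ be the uniform probability measures on $q$ distinct small circles around $p$ that avoid the zeros of $f$. Lagrange interpolation provides real numbers $c_i$, independent of $h$, such that $h(p)=\sum_ic_i\int h\,d\sigma_i$. By the Cauchy--Schwarz inequality, \eqref{mean} holds with $\sigma=(\sum_ic_i^2)(\sigma_1+\dots+\sigma_q)$. The rest of the argument, including the passage to Palm measures of higher order, is unchanged. \qed

\end{document}
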